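\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathscr{M}}
\newcommand{\Msa}{\mathscr{M}_{\mathrm{sa}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lexp}{L^{\exp}}
\newcommand{\Llog}{L^{\log}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
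\DeclareMathOperator{\im}{Im}

\title{Exponential manifolds of non-commutative probability spaces in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the non-commutative counterpart of the Pistone--Sempi exponential manifold for an arbitrary von Neumann algebra.
The normal states form a real-analytic Banach manifold modelled on full exponential Orlicz spaces. Two states lie in the same connected component exactly when the same states have finite entropy relative to them.
The relative entropy, the embeddings into the non-commutative $L^p$ spaces, the Bogoliubov--Kubo--Mori metric tensor and the Amari--\v{C}encov tensors of all orders are analytic, and the geometry is dually flat.
The construction rests on an extension of Stahl's theorem, formerly the Bessis--Moussa--Villani conjecture, to all von Neumann algebras and to unbounded perturbations: every one-parameter exponential family of normal states has the partition function of a classical one.
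In contrast with the classical case, the components need not be convex, and no topology extending the classical one makes both exponential families and quantum channels continuous.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sec: introduction}

Information geometry needs a manifold of states, and tensors on it that respect statistical operations.
In finite dimensions the manifold is given, and the admissible metric tensors are described by the theorems of \v{C}encov \cite{C1982} and of Morozova, \v{C}encov and Petz \cite{MC1991,P1996}.
Ciaglia, Di Cosmo and Gonz\'alez-Bravo \cite{CDG2023,CDG2025} merged these theorems into one statement about functors on non-commutative probability spaces, which they call \textit{fields of covariances}.
On centred observables, the continuous fields in finite dimensions have the form $\langle\xi\mid F(\Delta_\rho)\eta\rangle_\rho$, where $\Delta_\rho$ is the modular operator and $F$ is operator monotone.
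These authors then turn the fields into tensors on manifolds of states, and they propose infinite dimensions as the next step.
The formula for the covariance still makes sense there. What is missing is a smooth manifold of states to carry it, and this is the problem we address.

In the commutative case the problem was solved by Pistone and Sempi \cite{PS1995}.
Around a probability measure $\rho$ they use the chart
\begin{equation}\label{eqn: classical chart}
u\longmapsto e^{u-\psi_\rho(u)}\rho,\qquad \psi_\rho(u)=\log\int e^u\,\dd\rho ,
\end{equation}
where $u$ lies in the Orlicz space of random variables having some exponential moment.
The potential $\psi_\rho$ is analytic, its Hessian is the statistical covariance, and its higher derivatives are the Amari--\v{C}encov tensors.
The connected components also have intrinsic descriptions \cite{CP2007,SST2016}.

Two constructions come closest to a quantum version of this theory, and each has a limitation.
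The first is due to Streater and to Grasselli and Streater \cite{S2000,GS2000,S2004}.
It perturbs a Hamiltonian by quadratic forms, and it gives analyticity for suitable classes of forms, but it is tied to Gibbs states on $\mathcal B(\mathcal H)$.

The second is due to Jen\v{c}ov\'a \cite{J2006,J2024}.
It applies to the faithful normal states of any von Neumann algebra, and it provides an affine atlas together with exponential and mixture parallel transports.
Its model space is the closure of the bounded observables in an Orlicz norm.
Classically this is in general smaller than the space used by Pistone and Sempi. It contains neither the direction that changes the variance of a Gaussian, nor, in the quantum case, the one that changes the temperature of an oscillator.
Moreover, as far as we know, only first-order differentiability of the potential has been established there, so that no smooth metric tensor has been obtained from it.

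We remove both limitations.
The model space is the bidual of Jen\v{c}ov\'a's space.
Concretely, an unbounded observable at $\rho$ is an affine function $h$ of the states $\omega$ with finite relative entropy $S(\omega\|\rho)$, growing at most linearly with the entropy.
As in \cite{D1990,J2006}, we put
\begin{equation}\label{eqn: potential}
\psi_\rho(h)=\sup_\omega\,\bigl\{h(\omega)-S(\omega\|\rho)\bigr\},\qquad Z_\rho(h)=e^{\psi_\rho(h)} .
\end{equation}
Such an $h$ need not be an operator, and no semicontinuity is assumed. It is therefore not clear at the outset that the supremum is attained.

Our main result, theorem \ref{thm: main}, says that it is attained at a unique state $\rho^h$ for every $h$ in the interior of the domain of $\psi_\rho$. The maps $h\mapsto\rho^h$ form an atlas on the set of all normal states, and the potentials are analytic.
Together with section \ref{sec: tensors}, it gives the following picture.
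\begin{itemize}
\item The component of $\rho$ consists of the states $\sigma$ such that $S(\omega\|\sigma)$ and $S(\omega\|\rho)$ are finite for the same $\omega$. For commutative algebras we obtain exactly the Pistone--Sempi manifold.
\item Every tangent vector $k$ has a classical law, that is, a probability measure $\mu$ on $\mathbb R$ with $Z_\rho(tk)=\int e^{t\lambda}\dd\mu(\lambda)$. For matrices this is the conjecture of Bessis, Moussa and Villani \cite{BMV1975}, proved by Stahl \cite{S2013}. We prove it for algebras of every type, without assuming injectivity and without using the matrix case.
\item The Hessian of the potential is an analytic weak Riemannian metric tensor. It is the Bogoliubov--Kubo--Mori covariance, with $F(t)=(t-1)/\log t$. The higher derivatives are the cumulants of $\mu$. Amari's embeddings $\sigma\mapsto\sigma^{1/p}$, used in \cite{GI1999} to define quantum $\alpha$-connections, are analytic too.
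\item Mixtures and channels can move a state out of its component. For channels, this defect is shared by every extension of the Pistone--Sempi topology in which bounded perturbations give continuous curves.
\end{itemize}

\textbf{Structure of the paper.}
Section \ref{sec: preliminaries} collects the known results we use.
Section \ref{sec: orlicz} introduces the model spaces and proves two approximation lemmas, one for observables and one for states.
Section \ref{sec: construction} builds the manifold in steps.
Proposition \ref{prop: tracial BMV} produces classical laws in the presence of a trace, and proposition \ref{prop: bounded BMV} removes the trace.
Proposition \ref{prop: analytic} passes to unbounded observables and gives analyticity.
Propositions \ref{prop: perturbed state} and \ref{prop: components} construct the charts and identify their ranges, and proposition \ref{prop: Lp} treats the $L^p$ embeddings.
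Theorem \ref{thm: main} collects these results.
Section \ref{sec: tensors} discusses the tensors, the examples and the obstruction, and section \ref{sec: conclusions} lists what remains open.

\section{Operator algebras and relative entropy}\label{sec: preliminaries}

Throughout, $\M$ is a von Neumann algebra, $\Msa$ is its self-adjoint part, and $\mathcal S(\M)$ is its set of normal states.
A state on a $C^*$-algebra is a normal state on the bidual, so this setting covers all the non-commutative probability spaces of \cite{CDG2025}.

\subsection{States and relative entropy}

We write $S(\omega\|\rho)$ for Araki's relative entropy, which is $\Tr\omega(\log\omega-\log\rho)$ for density matrices.
We use the following facts, for which we refer to \cite[ch.~5]{OP1993}.
\begin{itemize}
\item[(S1)] $S$ is jointly convex and jointly lower semicontinuous in norm, and $S(\omega\|\rho)\ge\frac12\|\omega-\rho\|^2$.
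\item[(S2)] If $\bp$ is the support of $\rho$, then $S(\omega\|\rho)=\infty$ unless $\omega(\bp)=1$. In that case it can be computed in $\bp\M\bp$.
\item[(S3)] $S(\omega\circ\Phi\|\rho\circ\Phi)\le S(\omega\|\rho)$ for every normal completely positive unital (CPU) map $\Phi$.
\item[(S4)] (Donald's identity.) If $\omega=\lambda\omega_1+(1-\lambda)\omega_2$ with $0<\lambda<1$, then
\[
\lambda S(\omega_1\|\rho)+(1-\lambda)S(\omega_2\|\rho)=S(\omega\|\rho)+\chi,
\]
where $\chi=\lambda S(\omega_1\|\omega)+(1-\lambda)S(\omega_2\|\omega)\in[0,\log2]$ does not depend on $\rho$.
\item[(S5)] (Kosaki's formula \cite{K1986}.) With $q(\gamma)=\sup_{\bx\in\M}\{2\re\omega(\bx)-\omega(\bx^\dagger\bx)-\gamma\rho(\bx\bx^\dagger)\}$,
\[
S(\omega\|\rho)=\int_1^\infty q(\gamma)\frac{\dd\gamma}{\gamma}-\int_0^1\bigl(1-q(\gamma)\bigr)\frac{\dd\gamma}{\gamma}.
\]
Since $1-\gamma\le q(\gamma)\le1$, the last integral lies in $[0,1]$.
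\end{itemize}

By (S2), all our constructions at $\rho$ take place in $\bp\M\bp$.
\textit{In the proofs we therefore assume that $\rho$ is faithful.}
We let $\M$ act on the GNS Hilbert space $\mathcal H_\rho$, with cyclic and separating vector $\Omega$ and modular operator $\Delta_\rho$.
Every normal positive functional is then of the form $\omega_\xi=\langle\xi\mid\cdot\,\xi\rangle$ with $\xi\in\mathcal H_\rho$.

\subsection{Bounded perturbations of a state}

For $\bx\in\Msa$, define $\psi_\rho(\bx)$ and $Z_\rho(\bx)$ by equation \eqref{eqn: potential} with $h(\omega)=\omega(\bx)$.
For faithful $\rho$, Araki's perturbation theory gives the following facts (see \cite{A1973}, \cite[ch.~12]{OP1993} and \cite[thm.~5.1]{DJP2003}).
\begin{itemize}
\item[(P1)] $Z_\rho$ is the sum of an everywhere convergent power series on $\Msa$, and
\[
Z_\rho(t\bx)=1+t\rho(\bx)+\frac{t^2}{2}\int_0^1\|\Delta_\rho^{s/2}\bx\Omega\|^2\,\dd s+O(t^3).
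\]
\item[(P2)] The supremum is attained at a unique faithful state $\rho^{\bx}$, and $S(\omega\|\rho^{\bx})=S(\omega\|\rho)-\omega(\bx)+\psi_\rho(\bx)$. In particular, $Z_\rho(\bx+\by)=Z_\rho(\bx)Z_{\rho^{\bx}}(\by)$.
\item[(P3)] If a bounded sequence $\bx_n\in\Msa$ converges strongly to $\bx$, then $Z_\rho(\bx_n)\to Z_\rho(\bx)$.
\item[(P4)] If $\rho=\tau(e^{\ba}\,\cdot)$, with $\tau$ a faithful normal finite trace and $\ba\in\Msa$, then $Z_\rho(\bx)\rho^{\bx}=\tau(e^{\ba+\bx}\,\cdot)$.
\end{itemize}

The next lemma is a known form of Petz's variational formula \cite{OP1993,J2006}. We include its short proof.

\begin{lemma}\label{lem: conjugate}
Let $\varphi$ be a real linear functional on $\Msa$ such that $\psi_\rho^*(\varphi):=\sup_{\bx}\{\varphi(\bx)-\psi_\rho(\bx)\}$ is finite. Then $\varphi$ is a normal state and $\psi_\rho^*(\varphi)=S(\varphi\|\rho)$.
\end{lemma}

\begin{proof}
Since $\psi_\rho(\bx)\le0$ for $\bx\le0$ and $\psi_\rho(t\mathbb I)=t$, the functional $\varphi$ is a state.
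For a projection $\bp$ and $t>0$, property (S3) for the algebra generated by $\bp$ gives $\psi_\rho(t\bp)\le\log(1+e^t\rho(\bp))$.
Hence $\limsup_i\varphi(\bp_i)\le\psi^*_\rho(\varphi)/t$ for every net of projections $\bp_i\downarrow0$ and every $t>0$. Thus $\varphi$ is normal.
The last claim follows from (S1) and the Fenchel--Moreau theorem.
\end{proof}

\subsection{Conditional expectations and reduction to traces}\label{subsec: reduction}

Let $\mathbb E$ be a normal $\rho$-preserving conditional expectation onto $\mathscr N\subseteq\M$.
Applying (S3) to $\mathbb E$ and to the inclusion, we find
\begin{equation}\label{eqn: retract}
Z_\rho(\bx)=Z_{\rho|_{\mathscr N}}(\bx),\qquad \rho^{\bx}=(\rho|_{\mathscr N})^{\bx}\circ\mathbb E\qquad(\bx\in\mathscr N_{\mathrm{sa}}).
\end{equation}

We also use Haagerup's reduction theorem \cite[thm.~2.1 and its proof]{HJX2010}.
For every faithful normal $\rho$ there are a von Neumann algebra $\mathscr R\supseteq\M$, a faithful normal state $\hat\rho$ on $\mathscr R$ extending $\rho$, and an increasing sequence of von Neumann subalgebras $\mathscr R_n$ with weak-$*$ dense union, with the following properties.
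There are normal $\hat\rho$-preserving conditional expectations $\mathbb E$ onto $\M$ and $\mathbb E_n$ onto $\mathscr R_n$.
Moreover, $\hat\rho|_{\mathscr R_n}=\tau_n(e^{\ba_n}\,\cdot)$ for a faithful normal finite trace $\tau_n$ on $\mathscr R_n$ and a self-adjoint $\ba_n\in\mathscr R_n$.
By martingale convergence, $\mathbb E_n\bx\to\bx$ strongly for every $\bx\in\mathscr R$.

\section{The field of exponential Orlicz spaces}\label{sec: orlicz}

A classical random variable has an exponential moment exactly when its expectation in $\omega$ is bounded by a multiple of $1+S(\omega\|\rho)$.
This condition involves only states, so it can serve as a definition.

\begin{definition}[Exponential Orlicz space]\label{defn: orlicz}
For $\rho\in\mathcal S(\M)$, let
\[
\F_\rho=\{\omega\in\mathcal S(\M)\mid S(\omega\|\rho)<\infty\}.
\]
The space $\Lexp_\rho$ consists of the affine functions $h\colon\F_\rho\to\mathbb R$ such that $|h|/(1+S(\cdot\|\rho))$ is bounded.
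With $\psi_\rho$ and $Z_\rho$ as in equation \eqref{eqn: potential}, the supremum being taken over $\F_\rho$, we set
\begin{align*}
\|h\|_\rho&=\inf\{r>0\mid Z_\rho(h/r)+Z_\rho(-h/r)\le4\},\\
\U_\rho&=\{h\in\Lexp_\rho\mid\psi_\rho(th)<\infty\text{ for some }t>1\}.
\end{align*}
\end{definition}

We identify $\bx\in\Msa$ with the function $\omega\mapsto\omega(\bx)$. On such elements, norms of this type were introduced in \cite{S2004,J2006}.
The function $Z_\rho$ is convex with $Z_\rho(0)=1$. Since $\log4<2$ and $2\sqrt e<4$, the definitions give
\begin{equation}\label{eqn: norm equivalence}
\tfrac12\|h\|_\rho\le\sup_{\omega\in\F_\rho}\frac{|h(\omega)|}{1+S(\omega\|\rho)}\le2\|h\|_\rho .
\end{equation}
Hence $\Lexp_\rho$ is a Banach space, and $\|\bx\|_\rho\le2\|\bx\|$.

The set $\U_\rho$ is convex and contains the open unit ball, on which $Z_\rho\le4$.
If $\psi_\rho(th)<\infty$ and $1\le t'<t$, then $t'(h+k)$ is a convex combination of $th$ and a fixed multiple of $k$.
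It follows that $\U_\rho$ is open and that $Z_\rho$ is locally bounded on it.

Let $\Llog_\rho$ be the real linear span of $\F_\rho$ in the predual $\M_*$.
Every $h\in\Lexp_\rho$ extends uniquely to a linear functional on $\Llog_\rho$.
We regard $\Llog_\rho$ as a subspace of $(\Lexp_\rho)^*$, and we denote the dual norm by $\|\cdot\|^*_\rho$.
Convergence in this norm implies convergence in $\M_*$.

Like a field of covariances, the assignment $(\M,\rho)\mapsto\Lexp_\rho$ is a functor.
For a normal CPU map $\Phi\colon\mathscr N\to\M$, $\sigma=\rho\circ\Phi$ and $k\in\Lexp_\sigma$, put $(\tilde\Phi k)(\omega)=k(\omega\circ\Phi)$.
By (S3),
\begin{equation}\label{eqn: functor}
\psi_\rho(\tilde\Phi k)\le\psi_\sigma(k),
\end{equation}
so $\tilde\Phi\colon\Lexp_\sigma\to\Lexp_\rho$ is a contraction extending $\Phi$.

The bounded observables are usually not dense in $\Lexp_\rho$, because $Z_\rho$ is finite everywhere on their closure.
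The following substitute for density is modelled on the principle of local reflexivity.

\begin{lemma}\label{lem: local approximation}
Let $V\subseteq\Lexp_\rho$ be a finite-dimensional subspace, and let $\mathcal C\subseteq\F_\rho$ be countable.
There are linear maps $T_n\colon V\to\Msa$ such that $\omega(T_nf)\to f(\omega)$ for all $f\in V$ and $\omega\in\mathcal C$, and $\psi_\rho\circ T_n\to\psi_\rho$ locally uniformly on $\U_\rho\cap V$.
\end{lemma}

\begin{proof}
Let $(f_j)$ be a dense sequence in $\U_\rho\cap V$, and fix $n$.
Choose a finite set $\mathcal C_n\subseteq\F_\rho$ containing $\rho$, the first $n$ elements of $\mathcal C$, and, for each $j\le n$, a state attaining the supremum $\psi_\rho(f_j)$ up to $n^{-2}$.
Call a linear map $T\colon V\to\Msa$ \textit{exact} on a set of states if $\omega(Tf)=f(\omega)$ for all $f\in V$ and all $\omega$ in the set.
Exact maps exist for every finite subset of $\F_\rho$, because $\Msa$ separates the points of its span.

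Let $RT=(\omega\circ T)_{\omega\in\mathcal C_n}$. The linear map $R$ has finite-dimensional range, and exactness on $\mathcal C_n$ reads $RT=y_0$ for a fixed $y_0$ in this range.
The function
\[
v(y)=\inf\Bigl\{\sum_{j\le n}\psi_\rho(Tf_j)\Bigm| RT=y\Bigr\}
\]
is convex on the range of $R$. It is finite because $\psi_\rho(\bx)\ge\rho(\bx)$.
It therefore has a subgradient $\eta$ at $y_0$, so that for all $T$
\[
\eta(RT)\le\sum_{j\le n}\psi_\rho(Tf_j)+\eta(y_0)-v(y_0).
\]
In particular, $\eta(RT)$ depends only on $(Tf_j)_{j\le n}\in\Msa^n$.
The Hahn--Banach theorem, with a convex majorant, gives linear functionals $\varphi_j$ on $\Msa$ such that
\[
\sum_j\varphi_j(Tf_j)=\eta(RT),\qquad \sum_j\varphi_j(\bx_j)\le\sum_j\psi_\rho(\bx_j)+\eta(y_0)-v(y_0)
\]
for all $T$ and all $\bx_j\in\Msa$.
By lemma \ref{lem: conjugate}, $\varphi_j\in\F_\rho$ and $\sum_jS(\varphi_j\|\rho)\le\eta(y_0)-v(y_0)$.
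Taking $T$ exact on $\mathcal C_n\cup\{\varphi_1,\dots,\varphi_n\}$ in the first identity gives $\eta(y_0)=\sum_jf_j(\varphi_j)$.
Consequently,
\[
v(y_0)\le\sum_j\bigl(f_j(\varphi_j)-S(\varphi_j\|\rho)\bigr)\le\sum_j\psi_\rho(f_j).
\]

We may thus choose $T_n$ exact on $\mathcal C_n$ with $\sum_{j\le n}\psi_\rho(T_nf_j)\le\sum_{j\le n}\psi_\rho(f_j)+1/n$.
Exactness gives $\psi_\rho(T_nf_j)\ge\psi_\rho(f_j)-n^{-2}$. Hence $|\psi_\rho(T_nf_j)-\psi_\rho(f_j)|\le2/n$ for $j\le n$.
Finally, convex functions that converge on a dense subset of a finite-dimensional open convex set converge locally uniformly there.
\end{proof}

As a first consequence, we recover Jen\v{c}ov\'a's description of the dual of her space \cite{J2006}.

\begin{lemma}\label{lem: closed}
Restriction to $\Msa$ is an isometry of $\Llog_\rho$ onto the dual of $(\Msa,\|\cdot\|_\rho)$. In particular, $\Llog_\rho$ is closed in $(\Lexp_\rho)^*$.
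\end{lemma}

\begin{proof}
Let $\varphi\in\Llog_\rho$ and $\|k\|_\rho<1$. Choose $t>1$ with $\|tk\|_\rho<1$. By convexity, $Z_\rho(tk)+Z_\rho(-tk)<4$.
Lemma \ref{lem: local approximation} gives $\bx_n\in\Msa$ with $\varphi(\bx_n)\to k(\varphi)$ and $\|t\bx_n\|_\rho\le1$ for large $n$.
So the restriction is isometric.

For surjectivity, let $\varphi$ be a $\|\cdot\|_\rho$-bounded functional on $\Msa$. After subtracting a multiple of $\rho$ and rescaling, we may assume $\varphi(\mathbb I)=0$ and $\varphi\le\frac12\|\cdot\|_\rho$.
Put $s(\bx)=\psi_\rho(\bx)+\psi_\rho(-\bx)$.
If $\rho(\bx)=0$, then $0\le\psi_\rho(\pm\bx)\le s(\bx)$, and convexity gives $\|\bx\|_\rho\le2+2s(\bx)$.
Thus $\varphi(\bx)\le1+s(\bx)$, and this holds for all $\bx$ because neither side changes when a constant is added.
The Hahn--Banach theorem for the subspace $\{(\bx,-\bx)\}$ of $\Msa^2$ gives $\varphi=\varphi_1-\varphi_2$ with $\psi^*_\rho(\varphi_i)<\infty$. Lemma \ref{lem: conjugate} concludes the proof.
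\end{proof}

The second approximation lemma concerns states.
It shows that $\Lexp_\rho$ has no singular elements, although no continuity was required in definition \ref{defn: orlicz}.
Classically one truncates the density. Here we truncate a vector that represents the state.

\begin{lemma}\label{lem: density}
For every $\omega\in\F_\rho$ there are states $\omega_n$, each dominated by a multiple of $\rho$, such that
\[
\|\omega_n-\omega\|^*_\rho\to0,\qquad\limsup_n\bigl(1+S(\omega_n\|\rho)\bigr)\le4\bigl(1+S(\omega\|\rho)\bigr).
\]
\end{lemma}

\begin{proof}
The set $B=\{\ba'\Omega\mid\ba'\in\M',\ \|\ba'\|\le1\}$ is convex, symmetric and weakly compact.
For $0\ne\xi\in\mathcal H_\rho$, let $d(\xi,r)$ be the distance from $\xi$ to $rB$, and put
\[
E(\xi)=\|\xi\|^2\Bigl(1+S\bigl(\omega_\xi/\|\xi\|^2\,\big\|\,\rho\bigr)\Bigr),\qquad I(\xi)=\int_{\|\xi\|}^\infty d(\xi,r)^2\,\frac{\dd r}{r},
\]
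with $E(0)=I(0)=0$. We first prove that
\begin{equation}\label{eqn: entropy and approximation}
2I(\xi)\le E(\xi)\le3\|\xi\|^2+4I(\xi).
\end{equation}
By homogeneity we may take $\|\xi\|=1$. Let $q$ be the function of (S5) for $\omega_\xi$.

Restricting the supremum in (S5) to projections shows that the positive part of $\omega_\xi-r^2\rho$ has norm at most $q(r^2)$.
Thus $\omega_\xi\le r^2\rho+\omega_\eta$ with $\|\eta\|^2\le q(r^2)$.
The map $r\bx\Omega\oplus\bx\eta\mapsto\bx\xi$ then extends to a contraction $\mathcal H_\rho\oplus\mathcal H_\rho\to\mathcal H_\rho$ that intertwines the actions of $\M$.
Hence $\xi=r\ba'\Omega+\bb'\eta$ with contractions $\ba',\bb'\in\M'$, and
\begin{equation}\label{eqn: d below q}
d(\xi,r)^2\le q(r^2).
\end{equation}
Conversely, if $\xi=\xi_1+\xi_2$ with $\xi_1\in rB$, then
\[
|\omega_\xi(\bx)|\le\|\bx^\dagger\xi_1\|+\|\xi_2\|\,\|\bx\xi\|\le r\rho(\bx\bx^\dagger)^{1/2}+\|\xi_2\|\,\omega_\xi(\bx^\dagger\bx)^{1/2}.
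\]
Therefore $q(\gamma)\le r^2/\gamma+d(\xi,r)^2$.
We integrate this bound with $\gamma=r^4$, and the bound \eqref{eqn: d below q}, against $\dd r/r$ on $[1,\infty)$. By (S5), this gives \eqref{eqn: entropy and approximation}.

Now let $\omega=\omega_\xi$. For $R\ge1$, let $\xi_R$ be the point of $RB$ nearest to $\xi$, and put $\eta_R=\xi-\xi_R$ and $\delta=\|\eta_R\|=d(\xi,R)\le1$.
We have $d(\eta_R,r)\le\delta$ for all $r$, and $d(\eta_R,r)\le d(\xi,r-R)\le d(\xi,r/2)$ for $r\ge2R$.
Since $d(\xi,\cdot)$ is nonincreasing,
\[
I(\eta_R)\le\delta^2\log\frac{2R}{\delta}+\int_R^\infty d(\xi,r)^2\frac{\dd r}{r},\qquad\delta^2\log R\le2\int_{\sqrt R}^Rd(\xi,r)^2\frac{\dd r}{r}.
\]
As $I(\xi)<\infty$, it follows that $\delta\to0$ and $E(\eta_R)\to0$ when $R\to\infty$.

The identity $\omega_{\zeta+\eta}+\omega_{\zeta-\eta}=2\omega_\zeta+2\omega_\eta$ and two applications of (S4) give
\begin{equation}\label{eqn: parallelogram}
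E(\zeta+\eta)+E(\zeta-\eta)\le4E(\zeta)+4E(\eta).
\end{equation}
Hence $\limsup_RE(\xi_R)\le4E(\xi)$, and $E(\zeta_R)$ stays bounded for $\zeta_R=\xi+\xi_R$.
For every $s>0$,
\[
\omega_\xi-\omega_{\xi_R}=\tfrac14\bigl(\omega_{s\zeta_R+\eta_R/s}-\omega_{s\zeta_R-\eta_R/s}\bigr).
\]
Equation \eqref{eqn: norm equivalence} gives $\|\omega_\zeta\|^*_\rho\le2E(\zeta)$. Using \eqref{eqn: parallelogram} and optimizing over $s$, we obtain
\[
\|\omega_\xi-\omega_{\xi_R}\|^*_\rho\le4\sqrt{E(\zeta_R)E(\eta_R)}\longrightarrow0.
\]
Since $\omega_{\xi_R}\le R^2\rho$ and $\|\xi_R\|\to1$, the states $\omega_n=\omega_{\xi_n}/\|\xi_n\|^2$ have the required properties.
\end{proof}

\section{Construction of the exponential manifold}\label{sec: construction}

We first show that $t\mapsto Z_\rho(h+tk)$ is the Laplace transform of a positive measure.
Positivity bounds all the derivatives of $Z_\rho$ by its values, and these bounds survive the approximations of sections \ref{sec: preliminaries} and \ref{sec: orlicz}.
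The perturbed states are then obtained as gradients of the potential.

A map between Banach spaces is called \textit{analytic} if it is locally the sum of a uniformly convergent series of bounded homogeneous polynomials. Such a map is smooth, and its Fr\'echet derivatives are analytic.

\subsection{Algebras with a trace}

In this subsection, $\tau$ is a faithful normal finite trace on $\M$.
We use the fact that $\tau(\by)/\tau(\mathbb I)$ lies in the convex hull of the spectrum of $\by$, for every $\by\in\M$ \cite{FK1952,B1986}.

\begin{lemma}\label{lem: herglotz}
Let $\ba,\bb\in\Msa$ with $\ba$ invertible, and let $J=[-\|\bb\|,\|\bb\|]$.
There is a positive measure $\nu$ on $J$, of mass $\tau(\ba_+)$, such that
\[
\tau\Bigl[\bigl((s-\bb)^{-1/2}\ba\,(s-\bb)^{-1/2}\bigr)_+\Bigr]=\int_J\frac{\dd\nu(\lambda)}{s-\lambda}\qquad(s>\|\bb\|).
\]
\end{lemma}

\begin{proof}
Call $\bc\in\M$ \textit{accretive} if $\re\bc$ is positive and invertible. In this case $\bc^{-1}$ exists and is accretive.
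For real $y$, we have $\bc\ba-iy=\bc(\ba-iy\bc^{-1})$.
The last factor is invertible: for $y=0$ by assumption, and for $y\ne0$ because its imaginary part is $-y\re(\bc^{-1})$.
So the spectrum of $\bc\ba$ avoids the imaginary axis.

Let $f(z)=z$ for $\re z>0$ and $f(z)=0$ for $\re z<0$. By holomorphic functional calculus,
\[
\Gamma(\bc)=\tau\bigl(f(\bc\ba)\bigr)
\]
is a holomorphic function of the accretive element $\bc$.
The spectrum of $f(\bc\ba)$ lies in the closed right half-plane, so $\re\Gamma(\bc)\ge0$.
If $\bc$ is also positive, then $\bc\ba$ is similar to $\bc^{1/2}\ba\bc^{1/2}$, and $\Gamma(\bc)=\tau[(\bc^{1/2}\ba\bc^{1/2})_+]$.

For any $\bc\in\M$, the set of $z\in\mathbb C$ for which $z\bc$ is accretive is an open convex cone.
On this cone, $\Gamma(z\bc)/z$ is holomorphic and constant along rays, hence constant.
This extends $\Gamma$ holomorphically to all the elements that have an accretive multiple.

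The function $g(s)=\Gamma((s-\bb)^{-1})$ is therefore holomorphic on $\mathbb C\setminus J$, and it is real on $\mathbb R\setminus J$.
If $\im s>0$, then $i(s-\bb)^{-1}$ is accretive, and
\[
\im g(s)=-\re\Gamma\bigl(i(s-\bb)^{-1}\bigr)\le0 .
\]
Moreover, $sg(s)=\Gamma((1-\bb/s)^{-1})\to\tau(\ba_+)$ as $s\to\infty$.
By Nevanlinna's representation theorem, $g$ is the Cauchy transform of a positive measure on $J$ of this mass.
\end{proof}

\begin{proposition}\label{prop: tracial BMV}
For $\ba,\bb\in\Msa$, there is a positive measure $\mu$ on $[-\|\bb\|,\|\bb\|]$ such that $\tau(e^{\ba+t\bb})=\int e^{t\lambda}\dd\mu(\lambda)$ for all $t\in\mathbb R$.
\end{proposition}

\begin{proof}
For $\by\in\Msa$, put $N(\by)=\tau(1_{(0,\infty)}(\by))$.
Sylvester's law $N(\bc^\dagger\by\bc)=N(\by)$ holds for invertible $\bc$.
Indeed, let $\bp=1_{(0,\infty)}(\bc^\dagger\by\bc)$.
The quadratic form of $\by$ is strictly positive on the closed subspace $\operatorname{ran}(\bc\bp)$, which therefore meets the range of $1_{(-\infty,0]}(\by)$ trivially.
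The projection onto this subspace is equivalent to $\bp$, so $\tau(\bp)\le N(\by)$. The reverse inequality follows by symmetry.

Assume first that $\ba$ has finite spectrum.
For real $u$ outside this spectrum, let $\nu_u$ be the measure of lemma \ref{lem: herglotz} for $\ba-u$ and $\bb$.
It depends weakly continuously on $u$, because its Cauchy transform and its mass do.
The positive measure $\mu=\int_{\mathbb R}e^u\nu_u\,\dd u$ has mass $\int e^u\tau((\ba-u)_+)\dd u=\tau(e^{\ba})$.

Let $s>\|\bb\|$ and $\bc=(s-\bb)^{-1/2}$. Since $\tau(e^{\by})=\int e^uN(\by-u)\dd u$, we obtain
\begin{align*}
\int_0^\infty e^{-st}\tau(e^{\ba+t\bb})\,\dd t
&=\int_{\mathbb R}e^u\int_0^\infty N\bigl(\ba-u-t(s-\bb)\bigr)\,\dd t\,\dd u\\
&=\int_{\mathbb R}e^u\int_0^\infty N\bigl(\bc(\ba-u)\bc-t\bigr)\,\dd t\,\dd u\\
&=\int_{\mathbb R}e^u\,\tau\bigl[(\bc(\ba-u)\bc)_+\bigr]\,\dd u=\int\frac{\dd\mu(\lambda)}{s-\lambda}.
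\end{align*}
Uniqueness of the Laplace transform gives the claim for $t\ge0$, and analytic continuation gives it for all $t$.
A general $\ba$ is a norm limit of self-adjoint elements with finite spectrum, and we take a weak limit point of the corresponding measures.
\end{proof}

\begin{remark}
For matrices, proposition \ref{prop: tracial BMV} is Stahl's theorem \cite{S2013}, and a version for operators on a Hilbert space is given in \cite{PS2025}.
Our proof owes two ideas to earlier work.
The eigenvalues of a complex pencil are split into two groups in \cite{S2013,E2015}, and the inertia and the non-real eigenvalues of Hermitian pencils underlie the integral formulas of Frenkel \cite{F2023} and Hein\"avaara \cite{H2025}.
We argue directly in $\M$ because the moments of a trace cannot always be approximated by those of matrices \cite{JNVWY2020}.
\end{remark}

\subsection{Arbitrary algebras and bounded observables}

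\begin{proposition}\label{prop: bounded BMV}
For $\rho\in\mathcal S(\M)$ and $\bx,\by\in\Msa$, the function $t\mapsto Z_\rho(\bx+t\by)$ is the Laplace transform of a positive measure on $[-\|\by\|,\|\by\|]$.
\end{proposition}

\begin{proof}
By (P2), we may assume $\bx=0$.
With the notation of subsection \ref{subsec: reduction}, equation \eqref{eqn: retract}, (P3) and (P4) give
\[
Z_\rho(t\by)=Z_{\hat\rho}(t\by)=\lim_nZ_{\hat\rho}(t\,\mathbb E_n\by)=\lim_n\tau_n\bigl(e^{\ba_n+t\,\mathbb E_n\by}\bigr).
\]
By proposition \ref{prop: tracial BMV}, each term on the right is the Laplace transform of a probability measure on $[-\|\by\|,\|\by\|]$. Any weak limit point of these measures will do.
\end{proof}

\subsection{Extension to unbounded observables}

\begin{proposition}\label{prop: analytic}
For $h\in\U_\rho$ and $k\in\Lexp_\rho$, there is a unique finite positive measure $\nu$ on $\mathbb R$ such that
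\[
Z_\rho(h+tk)=\int e^{t\lambda}\,\dd\nu(\lambda)\qquad\text{whenever }h+tk\in\U_\rho .
\]
The functions $Z_\rho$ and $\psi_\rho$ are analytic on $\U_\rho$.
\end{proposition}

\begin{proof}
Let $V$ be a finite-dimensional subspace containing $h$ and $k$, and take $T_n$ from lemma \ref{lem: local approximation}.
By proposition \ref{prop: bounded BMV}, $Z_\rho(T_nh+tT_nk)$ is the Laplace transform of a positive measure $\nu_n$.
These transforms converge to $Z_\rho(h+tk)$ on the open interval $\{t\mid h+tk\in\U_\rho\}$, which contains $0$.
By the continuity theorem for Laplace transforms, the $\nu_n$ converge weakly, with all their moments, to the required measure $\nu$, which is unique.

Fix $h$, and let $m_j(k)=\int\lambda^j\dd\nu(\lambda)$.
By (P1), the $j$-th moment of $\nu_n$ is a homogeneous polynomial of degree $j$ in $k\in V$. Hence so is the restriction of $m_j$ to $V$.
Since $V$ is arbitrary, polarization shows that $m_j$ is a homogeneous polynomial on $\Lexp_\rho$.

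Choose $r,C>0$ such that $h+k\in\U_\rho$ and $Z_\rho(h+k)\le C$ for $\|k\|_\rho\le r$. For these $k$,
\[
\sum_{j\ge0}\frac{|m_j(k)|}{j!}\le\int e^{|\lambda|}\,\dd\nu(\lambda)\le Z_\rho(h+k)+Z_\rho(h-k)\le2C .
\]
So each $m_j$ is bounded, and $Z_\rho(h+k)=\sum_jm_j(k)/j!$ uniformly for $\|k\|_\rho\le r/2$.
Since $Z_\rho>0$, its logarithm is analytic too.
\end{proof}

\begin{proposition}\label{prop: perturbed state}
Let $h\in\U_\rho$. The supremum in equation \eqref{eqn: potential} is attained at a unique state $\rho^h$, and $\dd\psi_\rho(h)(k)=k(\rho^h)$ for all $k\in\Lexp_\rho$.
Moreover, $\F_{\rho^h}=\F_\rho$, the functions $1+S(\cdot\|\rho^h)$ and $1+S(\cdot\|\rho)$ are bounded by constant multiples of each other, and
\begin{equation}\label{eqn: chain rule}
S(\omega\|\rho^h)=S(\omega\|\rho)-h(\omega)+\psi_\rho(h)\qquad(\omega\in\F_\rho).
\end{equation}
\end{proposition}

\begin{proof}
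Denote the right-hand side of \eqref{eqn: chain rule} by $G(\omega)$, so that $\inf G=0$.
For the existence of a minimizer we use \v{S}mulyan's argument (see \cite{AR1969}).
Let $G(\omega_n)\to0$. For $\|k\|_\rho\le1$ and small $t>0$, proposition \ref{prop: analytic} gives
\[
k(\omega_n)\le\frac{\psi_\rho(h+tk)-\psi_\rho(h)+G(\omega_n)}{t}\le\dd\psi_\rho(h)(k)+Ct+\frac{G(\omega_n)}{t}.
\]
Hence $\omega_n\to\dd\psi_\rho(h)$ in $(\Lexp_\rho)^*$.
By lemma \ref{lem: closed}, the limit is an element $\sigma$ of $\Llog_\rho$.
It is a normal state, $h(\omega_n)\to h(\sigma)$, and (S1) gives $\sigma\in\F_\rho$ and $G(\sigma)=0$.
Applying this to a constant sequence proves uniqueness. We set $\rho^h=\sigma$.

Since $h\in\Lexp_\rho$ and $\psi_\rho(th)<\infty$ for some $t>1$, there are constants $c,C>0$ with
\begin{equation}\label{eqn: bounds on G}
cS(\omega\|\rho)-C\le G(\omega)\le C\bigl(1+S(\omega\|\rho)\bigr)\qquad(\omega\in\F_\rho).
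\end{equation}
For $\omega\in\F_\rho$, put $\omega_\lambda=\lambda\omega+(1-\lambda)\sigma$. By (S4),
\[
\lambda G(\omega)=G(\omega_\lambda)+\lambda S(\omega\|\omega_\lambda)+(1-\lambda)S(\sigma\|\omega_\lambda)\ge\lambda S(\omega\|\omega_\lambda).
\]
Dividing by $\lambda$ and letting $\lambda\to0$, we obtain $S(\omega\|\sigma)\le G(\omega)$ from (S1).
Thus $\F_\rho\subseteq\F_\sigma$. In particular, $S(\rho\|\sigma)<\infty$ and $\sigma$ is faithful.

The difference $g=G-S(\cdot\|\sigma)$ is nonnegative on $\F_\rho$, it is affine by (S4), and $g(\sigma)=0$.
If a state $\omega$ is dominated by a multiple of $\sigma$, then $\sigma$ is a proper convex combination of $\omega$ and another state.
Both lie in $\F_\rho$ by (S4), and hence $g(\omega)=0$.
For these $\omega$, the bounds \eqref{eqn: bounds on G} give
\[
S(\omega\|\rho)\le C'\bigl(1+S(\omega\|\sigma)\bigr),
\]
with $C'$ independent of $\omega$.
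By lemma \ref{lem: density} for $\sigma$ and by (S1), the same inequality holds on all of $\F_\sigma$ with constant $4C'$.

Therefore $\F_\sigma=\F_\rho$, and the two entropies are comparable as claimed.
It follows that $g\in\Lexp_\sigma$. Since $g$ vanishes on the states dominated by multiples of $\sigma$, lemma \ref{lem: density} gives $g=0$.
\end{proof}

The converse holds as well. It is a non-commutative form of the characterization of maximal exponential models in \cite{CP2007,SST2016}.

\begin{proposition}\label{prop: components}
If $\rho,\sigma\in\mathcal S(\M)$ and $\F_\sigma=\F_\rho$, then $\sigma=\rho^h$ for some $h\in\U_\rho$.
\end{proposition}

\begin{proof}
Suppose that there are $\omega_n\in\F_\rho$ with $S(\omega_n\|\sigma)\ge4^n(1+S(\omega_n\|\rho))$ for all $n\ge1$.
Put $p_n=2^{-n}(1+S(\omega_n\|\rho))^{-1}$ and $\omega=\sum_np_n\omega_n+(1-\sum_np_n)\rho$.
By (S1), $S(\omega\|\rho)\le1$. By (S4), $S(\omega\|\sigma)\ge p_nS(\omega_n\|\sigma)-\log2\ge2^n-\log2$ for every $n$.
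This contradicts $\F_\sigma=\F_\rho$.
By symmetry, $1+S(\cdot\|\rho)$ and $1+S(\cdot\|\sigma)$ are bounded by constant multiples of each other.

The function $h=S(\cdot\|\rho)-S(\cdot\|\sigma)$ is affine by (S4), so it belongs to $\Lexp_\rho$.
For small $\varepsilon>0$,
\[
\psi_\rho\bigl((1+\varepsilon)h\bigr)=\sup_\omega\bigl\{\varepsilon S(\omega\|\rho)-(1+\varepsilon)S(\omega\|\sigma)\bigr\}<\infty .
\]
Hence $h\in\U_\rho$. Finally, $h-S(\cdot\|\rho)=-S(\cdot\|\sigma)$ is maximal at $\sigma$.
\end{proof}

We turn to Amari's embeddings. Let $L^p(\M)$ be Haagerup's space, and let $\varphi^{1/p}\in L^p(\M)$ be the element associated with a normal positive functional $\varphi$.
The map $\varphi\mapsto\varphi^{1/p}$ is norm continuous \cite{K1984}.
A faithful normal conditional expectation $\mathbb E$ onto $\mathscr N$ induces a linear isometry $L^p(\mathscr N)\to L^p(\M)$ sending $\varphi^{1/p}$ to $(\varphi\circ\mathbb E)^{1/p}$, and in the presence of a trace $L^p(\M)$ is the usual tracial space (see \cite{HJX2010}).

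\begin{proposition}\label{prop: Lp}
For $1\le p<\infty$, the map $h\mapsto(\rho^h)^{1/p}\in L^p(\M)$ is analytic near $0\in\Lexp_\rho$.
\end{proposition}

\begin{proof}
Put $\Theta(f)=(Z_\rho(f)\rho^f)^{1/p}$.
We claim that, for every finite-dimensional $V\subseteq\Lexp_\rho$, the map $\Theta$ extends holomorphically to the tube $(\U_\rho\cap V)+iV$, with
\begin{equation}\label{eqn: tube bound}
\|\Theta(f+if')\|_p^p\le Z_\rho(f).
\end{equation}
In the situation of (P4), with $V\subseteq\Msa$, the extension is $\Theta(\mathbf z)=e^{(\ba+\mathbf z)/p}$.
By H\"older's inequality, $(e^{(\ba+f)/pn}e^{if'/pn})^n$ has $L^p$ norm at most $\tau(e^{\ba+f})^{1/p}$. The Lie product formula then gives \eqref{eqn: tube bound}.

The claim is stable under the following limits.
Suppose that linear maps $T_n\colon V\to\Msa$ satisfy $Z_\rho(T_nf)\to Z_\rho(f)$ and $\rho^f(T_nf)\to f(\rho^f)$ for $f$ in a dense subset of $\U_\rho\cap V$, and that the claim holds for each $T_nV$.
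For these $f$, (P2) gives
\[
S(\rho^f\|\rho^{T_nf})=S(\rho^f\|\rho)-\rho^f(T_nf)+\psi_\rho(T_nf)\longrightarrow0,
\]
so $\Theta(T_nf)\to\Theta(f)$ by (S1).
The holomorphic maps $\Theta\circ T_n$ are locally uniformly bounded on the tube, by \eqref{eqn: tube bound} and the convexity of $Z_\rho\circ T_n$. They converge in norm on a set of uniqueness.
By Vitali's theorem they converge locally uniformly. The limit extends $\Theta$, which is continuous on $\U_\rho$ by proposition \ref{prop: perturbed state}.

We apply this twice.
In the algebra $\mathscr R$, with $T_n=\mathbb E_n$ and equation \eqref{eqn: retract}, it proves the claim for $V\subseteq\Msa$. The extension takes values in the closed subspace $L^p(\M)$ because it does so at real points.
With $T_n$ from lemma \ref{lem: local approximation}, it then proves the claim in general.

The Taylor coefficients of $\Theta$ at $0$ on the various subspaces $V$ agree, so they define homogeneous polynomials on $\Lexp_\rho$.
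By \eqref{eqn: tube bound} and Cauchy's estimates, these are bounded by $4^{1/p}$ on the open unit ball.
Hence $\Theta$ is analytic near $0$, and so is $Z_\rho^{-1/p}\Theta$.
\end{proof}

\subsection{The manifold of normal states}

\begin{theorem}\label{thm: main}
Let $\M$ be a von Neumann algebra. For $\rho\in\mathcal S(\M)$, put
\[
\E(\rho)=\{\sigma\in\mathcal S(\M)\mid\F_\sigma=\F_\rho\},\qquad\U^0_\rho=\{h\in\U_\rho\mid h(\rho)=0\}.
\]
\begin{enumerate}
\item The map $h\mapsto\rho^h$ is a bijection of $\U^0_\rho$ onto $\E(\rho)$, with inverse
\[
\sigma\longmapsto S(\cdot\|\rho)-S(\cdot\|\sigma)+S(\rho\|\sigma).
\]
\item For $\sigma\in\E(\rho)$, we have $\Lexp_\sigma=\Lexp_\rho$ with equivalent norms, and the change of chart is affine and continuous. Thus $\mathcal S(\M)$ is an analytic Banach manifold whose connected components are the sets $\E(\rho)$.
\item The potential $\psi_\rho$, the inclusion $\E(\rho)\to\Llog_\rho$, the maps $\sigma\mapsto\sigma^{1/p}\in L^p(\M)$ for $1\le p<\infty$, and the relative entropy on $\E(\rho)\times\E(\rho)$ are analytic. For $h,f\in\U_\rho$,
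\begin{equation}\label{eqn: bregman}
S(\rho^h\|\rho^f)=\psi_\rho(f)-\psi_\rho(h)-\dd\psi_\rho(h)(f-h).
\end{equation}
\item For every $k\in\Lexp_\rho$, there is a unique probability measure $\mu_{\rho,k}$ on $\mathbb R$ such that $Z_\rho(tk)=\int e^{t\lambda}\dd\mu_{\rho,k}(\lambda)$ whenever $tk\in\U_\rho$. The classical exponential family $\dd\mu_t=Z_\rho(tk)^{-1}e^{t\lambda}\dd\mu_{\rho,k}$ satisfies
\[
S(\rho^{sk}\|\rho^{tk})=S(\mu_s\|\mu_t)\qquad(sk,tk\in\U_\rho).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Adding a constant to $h$ does not change $\rho^h$. Propositions \ref{prop: perturbed state} and \ref{prop: components} therefore show that $\U^0_\rho$ is mapped onto $\E(\rho)$.
Equation \eqref{eqn: chain rule} at $\omega=\rho$ gives $\psi_\rho(h)=S(\rho\|\rho^h)$ for $h\in\U^0_\rho$. The same equation then gives the formula for the inverse.

Let $\sigma=\rho^h$. The spaces $\Lexp_\sigma$ and $\Lexp_\rho$ coincide, with equivalent norms, by proposition \ref{prop: perturbed state} and equation \eqref{eqn: norm equivalence}.
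By equation \eqref{eqn: chain rule},
\begin{equation}\label{eqn: change of base}
\psi_\sigma(k)=\psi_\rho(h+k)-\psi_\rho(h).
\end{equation}
The sets $\U_\rho$ and $\U_\sigma$ are the interiors of the domains of the two potentials. Hence $\U_\sigma=\U_\rho-h$ and $\sigma^k=\rho^{h+k}$.
The change of chart is $f\mapsto f-h-(f-h)(\sigma)$, which proves the second claim because $\U^0_\rho$ is convex.

In the chart at $\rho$, the inclusion is the analytic map $\dd\psi_\rho$, whose values lie in the closed subspace $\Llog_\rho$.
Every state is the centre of a chart, so proposition \ref{prop: Lp} covers the embeddings.
Equation \eqref{eqn: bregman} follows from \eqref{eqn: chain rule}, written for $f$ and for $h$ at $\omega=\rho^h$.

The measure $\mu_{\rho,k}$ is given by proposition \ref{prop: analytic}. Both sides of the last identity equal the Bregman divergence \eqref{eqn: bregman} of the function $t\mapsto\psi_\rho(tk)$.
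\end{proof}

\begin{remark}
No faithfulness is assumed in theorem \ref{thm: main}. By (S2), the states in one component have a common support.
In finite dimensions, the components are the relative interiors of the faces of the state space.
For faithful states, restricting the charts to the closure of $\Msa$ gives the charts of \cite{J2006,J2024}, so the potentials of that manifold are analytic as well.
\end{remark}

\section{Geometric tensors on the exponential manifold}\label{sec: tensors}

\subsection{Metric tensors and dual connections}

The tangent space at $\sigma$ is $T_\sigma=\{k\in\Lexp_\sigma\mid k(\sigma)=0\}$.
For $n\ge2$, put
\[
\G^{(n)}_\sigma=\dd^n\psi_\sigma(0),\qquad\G_\sigma=\G_\sigma^{(2)}.
\]
These forms vanish when one argument is constant. By equation \eqref{eqn: change of base}, they are represented by $\dd^n\psi_\rho(h)$ in the chart at $\rho$, so they are analytic fields of bounded symmetric tensors.
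By theorem \ref{thm: main}, $\G^{(n)}_\sigma(k,\dots,k)$ is the $n$-th cumulant of $\mu_{\sigma,k}$.
Thus $\G^{(3)}$ is the Amari--\v{C}encov tensor, and all the classical inequalities among the cumulants of a single random variable hold for these tensors.

\begin{proposition}\label{prop: BKM}
The tensor $\G$ has the following properties.
\begin{enumerate}
\item It is positive definite on every tangent space.
\item If $\sigma$ is faithful and $\bx\in\Msa\cap T_\sigma$, then
\[
\G_\sigma(\bx,\bx)=\|F(\Delta_\sigma)^{1/2}\bx\Omega\|^2,\qquad F(t)=\frac{t-1}{\log t},
\]
where $\Omega$ is the GNS vector of $\sigma$. Moreover, $\Msa\cap T_\sigma$ is dense in $T_\sigma$ for the norm defined by $\G_\sigma$.
\item If $\Phi$ is a normal CPU map and $\sigma=\rho\circ\Phi$, then $\G_\rho(\tilde\Phi k,\tilde\Phi k)\le\G_\sigma(k,k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $k\in T_\sigma$ and $\G_\sigma(k,k)=0$, then $\mu_{\sigma,k}$ is the point mass at $0$. Hence $\psi_\sigma(tk)=0$ for small $t$.
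The state $\sigma$ then attains the supremum, so $\sigma^{tk}=\sigma$, and $k=0$ because the chart is injective.

The formula in the second claim is (P1), since $F(t)=\int_0^1t^s\dd s$.
For the density, let $k\in T_\sigma$.
The functional $\G_\sigma(k,\cdot)$ is a derivative of $\dd\psi_\sigma$, so it belongs to $\Llog_\sigma$ by lemma \ref{lem: closed}.
Lemma \ref{lem: local approximation} then gives $\bx_n=T_nk$ with $\G_\sigma(k,\bx_n)\to\G_\sigma(k,k)$.
The convergence of moments in the proof of proposition \ref{prop: analytic} gives $\G_\sigma(\bx_n,\bx_n)\to\G_\sigma(k,k)$.
Therefore $\G_\sigma(\bx_n-k,\bx_n-k)\to0$, and we may centre $\bx_n$.

For the last claim, apply \eqref{eqn: functor} to $tk$. The two sides agree to first order at $t=0$, so their second derivatives are ordered.
\end{proof}

The completion of $T_\sigma$ is thus the centred real part of the Hilbert space of the Bogoliubov--Kubo--Mori field of covariances. On faithful states, this field is now an analytic tensor field in the usual sense.

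\paragraph{The dually flat structure.}
The space $T^{\mathrm m}=\{\varphi\in\Llog_\rho\mid\varphi(\mathbb I)=0\}$ is the same at all points of $\E(\rho)$.
The differential of the inclusion is the injective map $k\mapsto\G_\sigma(k,\cdot)$ from $T_\sigma$ to $T^{\mathrm m}$.
As in the classical theory and in \cite{J2006}, the exponential transport from $\sigma$ to $\sigma'$ is $k\mapsto k-k(\sigma')$, and the mixture transport is the identity of $T^{\mathrm m}$.
Both are independent of the path. They preserve the pairing $k(\varphi)$, which extends $\G$, so they define dual flat connections on the two bundles.
For $\sigma=\rho^h$, $\sigma'=\rho^f$ and every $\omega\in\F_\rho$, equation \eqref{eqn: chain rule} gives the Pythagorean relation
\[
S(\omega\|\sigma')=S(\omega\|\sigma)+S(\sigma\|\sigma')+(h-f)(\omega-\sigma).
\]

\paragraph{Other fields of covariances.}
Let $F$ be operator monotone with $F(0)>0$, as in \cite{CDG2025}, and let $\sigma$ be faithful.
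The inverse of the corresponding covariance is the quadratic form
\[
\G^F_\sigma(k,k)=\sup_{\bx\in\Msa\cap T_\sigma}\bigl\{2\G_\sigma(k,\bx)-\|F(\Delta_\sigma)^{1/2}\bx\Omega\|^2\bigr\}.
\]
The function $s\mapsto\|\Delta_\sigma^{s/2}\bx\Omega\|^2$ is convex and equals $\sigma(\bx^2)$ at $s=0$ and $s=1$.
The subtracted term is therefore at least $F(0)\sigma(\bx^2)\ge F(0)\G_\sigma(\bx,\bx)$. It is finite because $F$ grows at most linearly.
By proposition \ref{prop: BKM},
\[
0<\G^F_\sigma(k,k)\le F(0)^{-1}\G_\sigma(k,k)\qquad(0\ne k\in T_\sigma).
\]
So each of these functions $F$ defines a bounded inner product on each such tangent space.
We do not claim smooth dependence on $\sigma$ for general $F$.
The Wigner--Yanase--Dyson metric tensors, defined as in \cite{GI1999} by pairing the differentials of $p\,\sigma^{1/p}$ and $p'\sigma^{1/p'}$ with $1/p+1/p'=1$, are analytic by theorem \ref{thm: main}.

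\subsection{Classical and quantum examples}

\paragraph{The Pistone--Sempi manifold.}
Let $\M=L^\infty(X,\rho)$.
If $u$ has an exponential moment, the Gibbs variational formula shows that $h_u(\omega)=\int u\,\dd\omega$ belongs to $\Lexp_\rho$, with $Z_\rho(h_u)=\int e^u\dd\rho$.

Conversely, let $\|h\|_\rho<1$. By equation \eqref{eqn: norm equivalence}, $|h(1_A\rho)|\le2\rho(A)(1-\log\rho(A))$.
Thus $A\mapsto h(1_A\rho)$ is a signed measure with a density $u\in L^1(\rho)$, and $h(f\rho)=\int uf\,\dd\rho$ for bounded $f$.
The Gibbs formula, restricted to bounded densities, gives $\int e^{\pm u}\dd\rho\le Z_\rho(\pm h)<\infty$. Lemma \ref{lem: density} then gives $h=h_u$.

Hence $\Lexp_\rho$ is the Orlicz space of the Young function $\cosh-1$ with its Luxemburg norm, our charts are those of equation \eqref{eqn: classical chart}, and $\mu_{\rho,h}$ is the law of $u$.

\paragraph{Gibbs states on $\mathcal B(\mathcal H)$.}
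Let $\rho=e^{-H}$, with $z_\beta=\Tr e^{-\beta H}<\infty$ for some $\beta<1$. Then
\[
(1-\beta)\Tr(\omega H)-\log z_\beta\le S(\omega\|\rho)\le\Tr(\omega H).
\]
The lower bound follows from (S3) for the algebra generated by $H$ and the classical Gibbs formula.
So $\F_\rho$ is the set of states of finite energy.
By trace-class duality, $\Lexp_\rho$ is the space of symmetric quadratic forms $W$ on the form domain of $H$ such that $\pm W\le C(1+H)$ for some $C$.
For small $W$, the state $\rho^W$ is the Gibbs state of the form sum $H-W$.
We thus obtain the form perturbations of \cite{S2000}, with analyticity in all form-bounded directions.
The change of temperature $W=H$ is one of them.

\subsection{Mixtures and channels}

Classical components are convex \cite{CP2007,SST2016}. This property does not survive, even for bounded perturbations.

\begin{proposition}\label{prop: obstruction}
Let $\M=\mathcal B(\ell^2)$, and let $\mathcal P$ be the channel that keeps the diagonal of a density operator.
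There are a faithful diagonal state $\rho$ and an $\bx\in\Msa$ such that, for every $t\ne0$, neither $\frac12(\rho+\rho^{t\bx})$ nor $\mathcal P(\rho^{t\bx})$ belongs to $\E(\rho)$.
No topology on the faithful normal states that induces the Pistone--Sempi topology on the diagonal ones makes both $\mathcal P$ and $t\mapsto\rho^{t\bx}$ continuous.
\end{proposition}

\begin{proof}
Let $H|n\rangle=n|n\rangle$ for $n\ge1$, and let $\rho$ be proportional to $e^{-H}$.
Put $a_j=2j-1$, $b_j=2j^2$ and $\bx=\sum_j(|a_j\rangle\langle b_j|+|b_j\rangle\langle a_j|)$, so that $\|\bx\|=1$.
The state $\rho^{t\bx}$ is proportional to $e^{-H+t\bx}$, which leaves the span of $|a\rangle=|a_j\rangle$ and $|b\rangle=|b_j\rangle$ invariant.
All the terms in the Dyson series of its diagonal entries are nonnegative, and the second-order term gives
\[
\langle b|e^{-H+t\bx}|b\rangle\ge t^2e^{-a}\int_0^{1/b}\!\!\int_0^{1/b}e^{-b(s+s')}\,\dd s\,\dd s'\ge t^2e^{-a-2}b^{-2}.
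\]
The corresponding $2\times2$ block of $e^{-H}+e^{-H+t\bx}$ has determinant at least $e^{-a}\langle b|e^{-H+t\bx}|b\rangle$ and trace at most $4e^{-a+|t|}$.
Its smallest eigenvalue is therefore at least $c_te^{-a}b^{-2}$, with $c_t>0$.

For the pure states $\omega_j=|b_j\rangle\langle b_j|$, it follows that
\[
S\bigl(\omega_j\|\mathcal P(\rho^{t\bx})\bigr)=O(j),\qquad S\bigl(\omega_j\|\tfrac12(\rho+\rho^{t\bx})\bigr)=O(j),\qquad S(\omega_j\|\rho)=2j^2+O(1).
\]
Within a component the entropies are comparable, by proposition \ref{prop: perturbed state}, and this proves the first claim.
Since the $\omega_j$ are diagonal, the same argument in the diagonal algebra shows that $\mathcal P(\rho^{t\bx})$ lies outside the Pistone--Sempi component of $\rho$ for $t\ne0$.
This curve is therefore discontinuous at $t=0$, which proves the second claim.
\end{proof}

\section{Conclusions and future work}\label{sec: conclusions}

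Theorem \ref{thm: main} gives the normal states of every von Neumann algebra the structure that Pistone and Sempi gave to probability measures.
The relative entropy alone determines the model spaces, the charts and the components.
The potential is analytic, and its derivatives yield the Bogoliubov--Kubo--Mori covariance and the Amari--\v{C}encov tensors.
Along each one-parameter exponential family, all these objects agree with those of a classical family.

The theorem also bears on the categorical point of view of \cite{CDG2025}.
The tangent spaces and the metric tensor are functorial, by equation \eqref{eqn: functor} and proposition \ref{prop: BKM}.
By proposition \ref{prop: obstruction}, the exponential manifolds themselves cannot be.
In infinite dimensions, it is thus natural to state monotonicity for a field of spaces, as those authors do, rather than for maps between exponential manifolds.

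Two questions remain open.
The first is to find all the operator monotone functions $F$ for which $\G^F$ is smooth on the exponential manifold.
The second is whether the Pistone--Sempi manifold has a different non-commutative extension whose components are convex and on which channels act continuously. By proposition \ref{prop: obstruction}, such an extension would have to give up the continuity of some bounded perturbations.

\addcontentsline{toc}{section}{References}
{\footnotesize
\begin{thebibliography}{99}
\bibitem{A1973} H.~Araki. Relative Hamiltonian for faithful normal states of a von Neumann algebra. \textit{Publ. RIMS} 9 (1973), 165--209.
\bibitem{AR1969} E.~Asplund and R.~T. Rockafellar. Gradients of convex functions. \textit{Trans. Amer. Math. Soc.} 139 (1969), 443--467.
\bibitem{BMV1975} D.~Bessis, P.~Moussa and M.~Villani. Monotonic converging variational approximations to the functional integrals in quantum statistical mechanics. \textit{J. Math. Phys.} 16 (1975), 2318--2325.
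\bibitem{B1986} L.~G. Brown. Lidskii's theorem in the type II case. In \textit{Geometric Methods in Operator Algebras}, Pitman Res. Notes Math. 123 (1986), 1--35.
\bibitem{CP2007} A.~Cena and G.~Pistone. Exponential statistical manifold. \textit{Ann. Inst. Statist. Math.} 59 (2007), 27--56.
\bibitem{C1982} N.~N. \v{C}encov. \textit{Statistical Decision Rules and Optimal Inference}. American Mathematical Society, 1982.
\bibitem{CDG2023} F.~M. Ciaglia, F.~Di Cosmo and L.~Gonz\'alez-Bravo. Can \v{C}encov meet Petz? arXiv:2305.12482 (2023).
\bibitem{CDG2025} F.~M. Ciaglia, F.~Di Cosmo and L.~Gonz\'alez-Bravo. Fields of covariances on non-commutative probability spaces in finite dimensions. arXiv preprint, October 2025.
\bibitem{DJP2003} J.~Derezi\'nski, V.~Jak\v{s}i\'c and C.-A. Pillet. Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states. \textit{Rev. Math. Phys.} 15 (2003), 447--489.
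\bibitem{D1990} M.~J. Donald. Relative Hamiltonians which are not bounded from above. \textit{J. Funct. Anal.} 91 (1990), 143--173.
\bibitem{E2015} A.~Eremenko. Herbert Stahl's proof of the BMV conjecture. \textit{Sb. Math.} 206 (2015), 87--92.
\bibitem{F2023} P.~E. Frenkel. Integral formula for quantum relative entropy implies data processing inequality. \textit{Quantum} 7 (2023), 1102.
\bibitem{FK1952} B.~Fuglede and R.~V. Kadison. Determinant theory in finite factors. \textit{Ann. of Math.} 55 (1952), 520--530.
\bibitem{GI1999} P.~Gibilisco and T.~Isola. Connections on statistical manifolds of density operators by geometry of noncommutative $L^p$-spaces. \textit{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 2 (1999), 169--178; On the characterisation of paired monotone metrics. \textit{Ann. Inst. Statist. Math.} 56 (2004), 369--381.
\bibitem{GS2000} M.~R. Grasselli and R.~F. Streater. The quantum information manifold for $\varepsilon$-bounded forms. \textit{Rep. Math. Phys.} 46 (2000), 325--335.
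\bibitem{HJX2010} U.~Haagerup, M.~Junge and Q.~Xu. A reduction method for noncommutative $L_p$-spaces and applications. \textit{Trans. Amer. Math. Soc.} 362 (2010), 2125--2165.
\bibitem{H2025} O.~Hein\"avaara. Tracial joint spectral measures. \textit{Invent. Math.} 239 (2025).
\bibitem{J2006} A.~Jen\v{c}ov\'a. A construction of a nonparametric quantum information manifold. \textit{J. Funct. Anal.} 239 (2006), 1--20.
\bibitem{J2024} A.~Jen\v{c}ov\'a. The exponential Orlicz space in quantum information geometry. \textit{Inf. Geom.} 7 (2024).
\bibitem{JNVWY2020} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383 (2020).
\bibitem{K1984} H.~Kosaki. Applications of uniform convexity of noncommutative $L^p$-spaces. \textit{Trans. Amer. Math. Soc.} 283 (1984), 265--282.
\bibitem{K1986} H.~Kosaki. Relative entropy of states: a variational expression. \textit{J. Operator Theory} 16 (1986), 335--348.
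\bibitem{MC1991} E.~A. Morozova and N.~N. \v{C}encov. Markov invariant geometry on manifolds of states. \textit{J. Soviet Math.} 56 (1991), 2648--2669.
\bibitem{OP1993} M.~Ohya and D.~Petz. \textit{Quantum Entropy and Its Use}. Springer, 1993.
\bibitem{P1996} D.~Petz. Monotone metrics on matrix spaces. \textit{Linear Algebra Appl.} 244 (1996), 81--96.
\bibitem{PS1995} G.~Pistone and C.~Sempi. An infinite-dimensional geometric structure on the space of all the probability measures equivalent to a given one. \textit{Ann. Statist.} 23 (1995), 1543--1561.
\bibitem{PS2025} C.~Pradhan and A.~Skripka. Positivity of spectral shift functions and infinite-dimensional BMV conjecture. arXiv preprint, 2025.
\bibitem{SST2016} M.~Santacroce, P.~Siri and B.~Trivellato. New results on mixture and exponential models by Orlicz spaces. \textit{Bernoulli} 22 (2016), 1431--1447.
\bibitem{S2013} H.~R. Stahl. Proof of the BMV conjecture. \textit{Acta Math.} 211 (2013), 255--290.
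\bibitem{S2000} R.~F. Streater. The information manifold for relatively bounded potentials. \textit{Proc. Steklov Inst. Math.} 228 (2000), 205--223.
\bibitem{S2004} R.~F. Streater. Quantum Orlicz spaces in information geometry. \textit{Open Syst. Inf. Dyn.} 11 (2004), 359--375.
\end{thebibliography}}

\end{document}
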